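# Exponentially long-lived stationary and moving breathers in the (2+1)-dimensional O(3) nonlinear σ-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary and moving breathers of small amplitude ε are constructed in the (2+1)-dimensional anisotropic O(3) nonlinear σ-model. Every rate of isotopic rotation that keeps both basic frequencies below the mass gap is allowed. The breathers are proved to survive for times of order $e^{c/\varepsilon}$, with exponentially small radiation. During that time sufficiently small perturbations, with no symmetry assumed, grow at most polynomially. The limiting Schrödinger system is critical, so stability is decided by the next term of the averaged Lagrangian, whose sign is determined for all rotation rates.

## I. Introduction

Breathers are field configurations that are localized in space and periodic in time. Their higher harmonics lie in the continuous spectrum, so they usually radiate [3]. In two space dimensions they nevertheless survive in simulations for very long times [4,5].

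We consider fields $s:\mathbb R^{1+2}\to S^2$ with Lagrangian density $\frac12\big(|s_t|^2-|\nabla s|^2-(1-s_3^2)\big)$. On the upper hemisphere put $z=s_1+is_2$, so that $s_3=\sqrt{1-|z|^2}$. With $\Box=\partial_t^2-\Delta$, the field equation is

$$\mathcal E(z):=\Box z+z-z\,s_3^{-1}\Box s_3=0. \tag{1}$$

Real solutions $z=\sin(u/2)$ correspond to the sine-Gordon equation $\Box u+\sin u=0$.

Minzoni, Smyth and Worthy [2] studied planar sine-Gordon breathers by means of trial functions and an averaged Lagrangian. Shokirov [1] added an isotopic rotation to such trial functions. He observed numerically that the resulting solutions of (1) persist up to $t=270$ at rest, losing about 5% of their energy, and up to $t=57$ in motion.

For scalar fields, formal expansions and simulations predict stability and exponentially small radiation in two dimensions [5,6]. Rigorous constructions of pulses with exponentially small tails are available in one dimension [7–9]. Exponentially long stability is known on lattices [10,11], where the linear spectrum is bounded and all harmonics can avoid it. We know of no rigorous result on the lifetime or stability of the breathers of (1).

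In the present paper we prove that (1) has breathers with lifetime $e^{c/\varepsilon}$, and that a perturbation of size δ remains $O(\delta^{1/2})$ for times of order $\delta^{-1/20}$, provided δ is not below an exponentially small threshold. Gronwall's inequality alone would stop at times of order $\varepsilon^{-3}$, even with exponentially small errors. Two obstacles must be overcome. The limiting Schrödinger system is mass-critical, so its solitons are unstable. Perturbations of high frequency are also in parametric resonance with the breather.

Section II constructs the profiles from the averaged Lagrangian. Sections III and IV treat stationary and moving breathers, and Section V states the limits of the results. Two lemmas on the limiting system are proved in the Appendix.

## II. Theoretical calculations

Identify $\mathbb C$ with $\mathbb R^2$ and put $g(z)=1+z\otimes z/s_3^2$. Then

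$$\mathcal E=g\,\mathcal E_1,\qquad \mathcal E_1(z)=\Box z+\big(s_3^2+|s_t|^2-|\nabla s|^2\big)z .$$

The equation $\mathcal E_1=0$ is semilinear. Since $H^2(\mathbb R^2)$ is an algebra, it is locally well posed for $\mathbf z=(z,z_t)\in\mathcal H=H^3\times H^2$. A solution continues as long as this norm is bounded and $|z|\le1/2$.

Fix $\beta\in(-1,1)$ and set $m_1=1-\beta$, $m_2=1+\beta$, $h=\varepsilon^2$. Constants may depend on β but not on ε, which is always small. We seek

$$z_*=\varepsilon e^{i\omega t}Z(\tau,y),\qquad \tau=\nu t,\quad y=\varepsilon x,\quad \nu=1-\tfrac12\kappa h,\quad \omega=\tfrac12\kappa\beta h, \tag{2}$$

where $Z=\sum_{n\text{ odd}}Z_n(y)e^{in\tau}$. The parameter κ is auxiliary and equals 1 unless it is being varied. The condition $|\beta|<1$ says exactly that both frequencies $\nu\pm\omega$ are less than 1.

Norms and inner products in $(\tau,y)$ use the measure $d\tau\,dy/2\pi$. With $D=\nu\partial_\tau+i\omega$, the averaged Lagrangian is $-h\mathcal A/2$, where

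$$\mathcal A(Z)=h^{-1}\big(\|Z\|^2-\langle gDZ,DZ\rangle\big)+\langle g\nabla Z,\nabla Z\rangle .$$

We have $\mathcal E(z_*)=\varepsilon h\,e^{i\omega t}E(Z)$, with

$$E=\tfrac12\mathcal A'=h^{-1}(D^2+1)Z-\Delta Z+N(Z),\qquad N(Z)=-\frac{Z}{hs_3}(\nu^2\partial_\tau^2-h\Delta)s_3 .$$

Here $s_3=\sqrt{1-h|Z|^2}$, so the leading part of $N$ is $N_0(Z)=\frac12Z\,\partial_\tau^2|Z|^2$.

On functions $Z=f_1e^{i\tau}+f_2e^{-i\tau}$, the limit of $\mathcal A$ as $h\to0$ is

$$\mathcal A_0=\int|\nabla f_1|^2+|\nabla f_2|^2+m_1|f_1|^2+m_2|f_2|^2-2|f_1|^2|f_2|^2 .$$

Its real critical points solve

$$-\Delta A+m_1A=2AB^2,\qquad -\Delta B+m_2B=2A^2B. \tag{3}$$

**Lemma 1.** *System (3) has a positive, radial, strictly decreasing and exponentially decaying solution $(A,B)$ with the following properties.*

*(i) $e^{a_0|\xi|}(\hat A,\hat B)\in L^2$ for some $a_0>0$.*

*(ii) The Hessian of $\mathcal A_0$ at $(A,B)$, on complex pairs, has exactly one negative eigenvalue. Its kernel is spanned by $(iA,0)$, $(0,iB)$ and $\partial_j(A,B)$, $j=1,2$.*

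For this solution write $I=\int A^2B^2$, $M_A=\int A^2$, $M_B=\int B^2$, and

$$\Theta=\int\tfrac14|\nabla(A^2+B^2)|^2+\tfrac12|\nabla(AB)|^2+2A^2B^2-\tfrac32A^2B^2(A^2+B^2)-\tfrac14(m_1^2A^2+m_2^2B^2). \tag{4}$$

Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$.

**Lemma 2.** *For every $|\beta|<1$ one has $\Theta\ge I/12$. Moreover $4M_AM_B\ge\|Q\|_{L^2}^4$, with equality only for $\beta=0$.*

Fix $a=a_0/4$, and let $X^{p,q}$ be the space with norm

$$\|f\|_{p,q}^2=\sum_n\int e^{2a|\xi|}\langle n\rangle^{2p}\langle\xi\rangle^{2q}|\hat f_n(\xi)|^2\,d\xi .$$

For $p\ge1$ and $q\ge2$ it is an algebra, and its elements act boundedly on $X^{0,0}$ by multiplication. Let Π be the Fourier projection onto $|\xi|\le1/\varepsilon$. Put

$$Z^0_\kappa=\sqrt\kappa\,\big(A(\sqrt\kappa y)e^{i\tau}+B(\sqrt\kappa y)e^{-i\tau}\big).$$

**Proposition 3.** *For κ in a fixed neighbourhood of 1 there is $Z=Z_\kappa\in X^{8,8}$, smooth in κ and with real radial coefficients $Z_n$, such that*

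$$Z=\Pi Z,\quad \Pi E(Z)=0,\quad \|Z-Z^0_\kappa\|_{8,8}\le Ch,\quad \|E(Z)\|_{H^6}\le Ce^{-a/\varepsilon}.$$

*The function $d(\kappa)=\mathcal A(Z_\kappa)$ satisfies $d''(1)=2h\Theta+o(h)$.*

*Proof.* Put $\omega_n=n\nu+\omega$. Let $\mathcal G_h$ be the multiplier equal to $\big(|\xi|^2+h^{-1}(1-\omega_n^2)\big)^{-1}$ for $|\xi|\le1/\varepsilon$, and zero elsewhere. We must solve $Z=-\mathcal G_hN(Z)$.

For $n=1,-1$ and $j=1,2$ respectively,

$$h^{-1}(1-\omega_n^2)=\kappa m_j-\tfrac14h\kappa^2m_j^2 .$$

For $|n|\ge3$ we have $|\mathcal G_h|\le Ch/n^2$, because $h|\xi|^2\le1$. Let $\mathcal G_0$ equal $(|\xi|^2+\kappa m_j)^{-1}$ on the harmonics $\pm1$, and zero on the others. Then

$$\|\mathcal G_h\|_{X^{6,6}\to X^{8,8}}\le C,\qquad \|\mathcal G_h-\mathcal G_0\|_{X^{6,8}\to X^{8,8}}\le Ch .$$

Write $N=N_0+hN_1$. On bounded sets of $X^{8,8}$, the map $N_0$ is bounded into $X^{6,8}$ and $N_1$ is bounded into $X^{6,6}$. Hence $\mathcal G_hN=\mathcal G_0N_0+O(h)$ in $X^{8,8}$, and the same holds for derivatives in $Z$ and κ of any fixed order. All these maps preserve odd harmonics with real radial coefficients.

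By (3), $Z^0_\kappa$ solves $Z+\mathcal G_0N_0(Z)=0$. The operator $\mathcal G_0N_0'(Z_1^0)$ is compact. Indeed, it involves finitely many harmonics, and after conjugation by the weight its Fourier kernel is bounded by $\langle\xi\rangle^{-2}k(\xi-\xi')$ with $k\in L^2$. By Lemma 1(ii), $1+\mathcal G_0N_0'(Z_1^0)$ is injective on our symmetry class, and therefore invertible. The implicit function theorem gives $Z_\kappa$, with uniformly bounded κ-derivatives. The residual $E(Z)=(1-\Pi)N(Z)$ is exponentially small because $N(Z)$ is bounded in $X^{6,6}$.

Take $\kappa=1$. By the fixed point equation, the harmonics with $|n|\ge3$ sum to $h(C_+e^{3i\tau}+C_-e^{-3i\tau})+O(h^2)$ in $H^1$, where

$$C_+=-\tfrac14A^2B,\qquad C_-=-\tfrac14AB^2 .$$

The $O(h)$ correction to the harmonics $\pm1$ changes $\mathcal A$ only by $O(h^2)$, since $(A,B)$ is critical for $\mathcal A_0$. We may therefore omit it.

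The quadratic part of $\mathcal A$ contributes $-\frac14(m_1^2A^2+m_2^2B^2)-8(C_+^2+C_-^2)$ to the density at order $h$. With $\sigma=|Z|^2/2$, the remaining density is

$$\frac{h|\nabla\sigma|^2-\nu^2\sigma_\tau^2}{1-2h\sigma}.$$

To the order needed, $\nu^2=1-h$, and the averages over τ are

$$\overline{\sigma_\tau^2}=2A^2B^2+4hAB(AC_++BC_-),\qquad \overline{2\sigma\sigma_\tau^2}=2A^2B^2(A^2+B^2),$$

$$\overline{|\nabla\sigma|^2}=\tfrac14|\nabla(A^2+B^2)|^2+\tfrac12|\nabla(AB)|^2 .$$

The terms of order $h$ add up to (4). Varying κ replaces $m_j$ by $\kappa m_j$, so scaling gives, uniformly in κ,

$$d(\kappa)=2I\kappa+h\Theta\kappa^2+O(h^2).$$

The formula $d'=-\langle gDZ,(-\partial_\tau+i\beta)Z\rangle$ shows that the remainder is bounded in $C^6$. By interpolation, its second derivative is $O(h^{4/3})$. ∎

## III. Stationary breathers

Let $z_*$ be given by (2) and Proposition 3, with $\kappa=1$. Then

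$$z_*=\varepsilon e^{i\omega t}\big(A(\varepsilon x)e^{i\nu t}+B(\varepsilon x)e^{-i\nu t}\big)+O(\varepsilon^3).$$

Its norm in $\mathcal H$ is of order one. Its energy density is $\pi/\nu$-periodic in time. The breathing is visible in the third component:

$$1-s_3=\tfrac h2\big(A^2+B^2+2AB\cos2\nu t\big)+O(h^2).$$

**Theorem 1.** *For each $|\beta|<1$ there are positive constants $\varepsilon_0,\delta_0,c,C$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and $\|\mathbf z(0)-\mathbf z_*(0)\|_{\mathcal H}\le\delta\le\delta_0$, and put $\eta=\delta+e^{-a/\varepsilon}$. Then the solution of (1) exists for $|t|\le c\,\eta^{-1/20}$, and on this interval*

$$\|\mathbf z(t)-\mathbf z_*(t)\|_{\mathcal H}\le C(1+|t|)^{10}\eta . \tag{5}$$

*In particular, if $\delta\le e^{-a/\varepsilon}$, the solution stays within $O(e^{-a/(2\varepsilon)})$ of $z_*$ for times of order $e^{a/(20\varepsilon)}$.*

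In the last case, the energy in any region is periodic up to an exponentially small error.

The energy and isotopic charge of $z_*$ are $M_A+M_B+O(h)$ and $M_A-M_B+O(h)$. By Lemma 2, their limiting values satisfy

$$(\text{energy})^2\ge(\text{charge})^2+\|Q\|_{L^2}^4 .$$

For $\beta=0$, subtracting the equations (3) gives $A=B=Q/\sqrt2$, and $Z$ is real by local uniqueness. Thus the theorem includes sine-Gordon breathers, perturbed out of their meridian as well as within it. Rotation strictly raises the limiting energy, in agreement with the observation in [1].

### The linearized operator

From now on $J$ denotes rotation by $\pi/2$ in the target plane, and $i$ is the unit of its complexification $\mathbb C^2$. On perturbations $e^{\omega Jt}e^{i\lambda t}V(\tau,y)$, where $V$ has odd harmonics, $\mathcal E'(z_*)$ acts as

$$\mathcal K(\lambda)=\mathcal K^0(\lambda)+hP(\lambda),\qquad \mathcal K^0=(\nu\partial_\tau+\omega J+i\lambda)^2-h\Delta+1,$$

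$$P(\lambda)V=\frac Z{s_3}\,\Box_\lambda\Big(\frac{Z\cdot V}{s_3}\Big)-\frac{\Box_0s_3}{hs_3}\,gV,\qquad \Box_\lambda=(\nu\partial_\tau+i\lambda)^2-h\Delta .$$

These formulas show that

$$\mathcal K(\lambda)^*=\mathcal K(\bar\lambda),\qquad \mathcal K(\lambda)=\mathcal K(0)-2\lambda\mathcal B-\lambda^2g,$$

with $\mathcal B$ symmetric. The operator $\varepsilon\nabla$ is bounded on $\operatorname{Ran}\Pi$. Consequently, for $V=\Pi V$ and $|\lambda|\le1/2$,

$$\|PV\|\le C\|\langle n\rangle^2V\|,\qquad \|PV\|_{0,0}\le C\|V\|_{2,0}. \tag{6}$$

We first treat the truncated operator, using a quantitative form of the slope criterion of [12,13]. A relativistic correction similarly decides the critical case for the nonlinear Dirac equation [14].

**Lemma 4.** *Let $|\lambda|\le1/4$ and $\gamma=|\operatorname{Im}\lambda|>0$. Let $F=\Pi F$ contain only the harmonics $\pm1$. Then $\Pi\mathcal K(\lambda)Y=F$ has a solution $Y=\Pi Y$ with $\|\langle n\rangle^2Y\|\le C\gamma^{-2}\|F\|$.*

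*Proof.* Split $\operatorname{Ran}\Pi$ into the harmonics $|n|=1$ (index 1) and $|n|\ge3$ (index 3). For $|\lambda|\le1/2$, the symbol of $\mathcal K^0$ on the second part has modulus at least $cn^2$. By (6), $\langle n\rangle^2\mathcal K_{33}^{-1}$ is bounded. It therefore suffices to prove $\|S(\lambda)^{-1}\|\le C\gamma^{-2}$ for the Schur complement

$$S(\lambda)=\mathcal K_{11}-\mathcal K_{13}\mathcal K_{33}^{-1}\mathcal K_{31}=S_0-2\lambda S_1-\lambda^2S_2(\lambda).$$

This is an analytic family of bounded operators, with $S(\lambda)^*=S(\bar\lambda)$ and $S-\mathcal K^0=O(h)$. Cauchy's estimates give $S_2=1+O(h)$ and $\partial_\lambda S_2=O(h)$ for $|\lambda|\le1/4$.

*Step 1: $S_0$ has at most one negative direction.* As a form on $H^1$, the operator $h^{-1}S_0$ differs by $O(h)$ from half the Hessian in Lemma 1. So it is positive definite on a subspace of codimension at most five.

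The truncated equation is invariant under shifts of τ and $y$ and under rotation of the target. Hence the first harmonics of $\partial_\tau Z$, $JZ$, $\partial_1Z$ and $\partial_2Z$ lie in $\ker S_0$. They are independent because $Z=Z^0_1+O(h)$. This leaves at most one negative direction.

*Step 2: the slope condition.* Put

$$\Phi=\tfrac12(-\partial_\tau+\beta J)Z,\qquad \Psi=ih^{-1}\partial_\kappa Z .$$

Then $\partial_\kappa z_*=\varepsilon e^{\omega Jt}(ht\Phi+\partial_\kappa Z)$. Differentiating the truncated equation in κ, at fixed ε, gives

$$\Pi\mathcal K(0)\Phi=0,\qquad \Pi\mathcal K(0)\Psi=2\Pi\mathcal B\Phi .$$

Since $Z_\kappa$ is a critical point on $\operatorname{Ran}\Pi$, and $\mathcal A''=2h^{-1}\mathcal K(0)$,

$$d''=\partial_\kappa^2\mathcal A-\mathcal A''(\partial_\kappa Z,\partial_\kappa Z)=-2h\big(\langle g\Phi,\Phi\rangle+\langle\mathcal K(0)\Psi,\Psi\rangle\big).$$

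Thus $f(\lambda)=\Pi\mathcal K(\lambda)(\Phi+\lambda\Psi)$ is $O(\lambda^2)$. By Proposition 3, the coefficient of $\lambda^2$ in $\langle f,\Phi\rangle$ is $d''/(2h)=\Theta+o(1)$.

Let φ and ψ be the first harmonics of Φ and Ψ. Then

$$S(\lambda)(\varphi+\lambda\psi)=f_1-\mathcal K_{13}\mathcal K_{33}^{-1}f_3 .$$

The coefficients of 1 and λ give $S_0\varphi=0$ and $S_0\psi=2S_1\varphi$. Pair the coefficient of $\lambda^2$ with φ, and use $\Phi_3=-\mathcal K_{33}(0)^{-1}\mathcal K_{31}(0)\varphi$. This yields

$$\Gamma:=-\langle S_0\psi,\psi\rangle=\langle S_2(0)\varphi,\varphi\rangle+\Theta+o(1)=\|\varphi\|^2+\Theta+o(1).$$

Since $\|\varphi\|$ is bounded, Lemma 2 gives $\Gamma>0$ and $\|\varphi\|^2/\Gamma\le1-c_0$ for a fixed $c_0>0$.

*Step 3: the lower bound.* Suppose that $\|V\|=1$ and $\|S(\lambda)V\|\le\mu\gamma^2$.

The function $\lambda\langle S_2(\lambda)V,V\rangle$ is real on the real axis and has derivative $1+O(h)$. Its imaginary part is therefore $(1+O(h))\operatorname{Im}\lambda$. Taking the imaginary part of $\bar\lambda\langle S(\lambda)V,V\rangle$ removes the term with $S_1$ and gives

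$$\langle S_0V,V\rangle\le-(1-Ch-\mu)|\lambda|^2 . \tag{7}$$

Pairing $S(\lambda)V$ with φ gives

$$|\langle S_0V,\psi\rangle|=2|\langle S_1V,\varphi\rangle|\le(1+Ch+\mu)|\lambda|\,\|\varphi\|.$$

By Step 1, $S_0$ is nonnegative on the $S_0$-orthogonal complement of ψ. Hence

$$\langle S_0V,V\rangle\ge-\frac{|\langle S_0V,\psi\rangle|^2}{\Gamma}\ge-(1-c_0)(1+Ch+\mu)^2|\lambda|^2 .$$

This contradicts (7) when μ is a small constant. So $S(\lambda)$ and its adjoint $S(\bar\lambda)$ are both bounded below by $\mu\gamma^2$. ∎

We now remove the truncation. Write $\|V\|_*=\|\langle n\rangle V\|+\|\varepsilon\nabla V\|$ and $\gamma_0=e^{-a/(4\varepsilon)}$.

**Proposition 5.** *Let $\lambda=\alpha-i\gamma$ with $|\alpha|\le\nu$ and $\gamma_0\le\gamma\le1$. Then every $V\in H^2$ with odd harmonics satisfies*

$$\|V\|_*\le C\gamma^{-3}\|\mathcal K(\lambda)V\| .$$

*Proof.* Let $D_0=\{|y|<1\}$ and $D_j=\{2^{j-1}\le|y|<2^j\}$. Define $\rho(y)=\rho_j$ on $D_j$, where $\rho_j$ is the supremum of $Z$ and its derivatives of order at most two, over all τ and $y\in D_j$. As $Z$ is radial, the Sobolev inequality in $(\tau,|y|)$ gives

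$$\sum_j2^j\rho_j^2\le C\|Z\|_{H^4}^2\le C .$$

We use the Agmon–Hörmander estimate [15, Theorem 14.3.2]. If $u=(-\Delta-\zeta)^{-1}f$, with $|\zeta|\ge1$ and $\zeta\notin[0,\infty)$, then

$$\sup_j2^{-j/2}\big(|\zeta|^{1/2}\|u\|_{L^2(D_j)}+\|\nabla u\|_{L^2(D_j)}\big)\le C\sum_j2^{j/2}\|f\|_{L^2(D_j)} .$$

(The cited theorem gives this for $|\zeta|=1$, and a dilation gives it for $|\zeta|\ge1$.) By the Cauchy–Schwarz inequality, the following bound holds in $L^2$ operator norm:

$$|\zeta|^{1/2}\|\rho(-\Delta-\zeta)^{-1}\rho\|+\|\rho\nabla(-\Delta-\zeta)^{-1}\rho\|\le C. \tag{8}$$

The second-order terms of $\mathcal K$ and $g\mathcal K^0$ coincide. Their difference is a first-order operator in $\partial_\tau$ and $\varepsilon\nabla$, with coefficients $O(h\rho^2)$. Put

$$f=\mathcal KV,\qquad W=\|\rho V\|+\|\rho\,\partial_\tau V\|+\|\rho\,\varepsilon\nabla V\| .$$

Then

$$V=(\mathcal K^0)^{-1}(g^{-1}f-h\rho U),\qquad \|U\|\le CW. \tag{9}$$

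Diagonalize $J$. On the $n$th harmonic,

$$\mathcal K^0=1+h|\xi|^2-w^2=h(-\Delta-\zeta),\qquad w=n\nu\pm\omega+\lambda,\quad \zeta=\frac{w^2-1}h .$$

Since $|\operatorname{Im}w|=\gamma$, factoring the symbol gives $\|(\mathcal K^0)^{-1}f\|_*\le C\gamma^{-1}\|f\|$. Hence

$$\|V\|_*\le C\gamma^{-1}(\|f\|+W). \tag{10}$$

For $|n|\ge3$ we have $|\zeta|\ge cn^2/h$. By (8), these harmonics of the last term in (9) contribute at most $C\varepsilon W$ to $W$. This is the step that controls the parametric resonances. It remains to treat $|n|=1$. Let $M$ be a large constant.

*Case $|\lambda|\ge Mh$.* Here $|\zeta|\ge M/2$. By (8),

$$W\le C\gamma^{-1}\|f\|+C(M^{-1/2}+\varepsilon)W .$$

Fix $M$ so that the last term can be absorbed. The claim then follows from (10).

*Case $|\lambda|\le Mh$.* Now $|\zeta|\le CM$. Let $\Pi_R$ be the projection onto $|n|=1$, $|\xi|\le R$, where $R$ is a constant much larger than $M$. For $|\xi|>R$ the resolvent is $O(R^{-1})$ from $L^2$ to $H^1$. Apply $1-\Pi_R$ to (9) and absorb as before, to obtain

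$$W\le C\gamma^{-1}\|f\|+C\|F\|,\qquad F=\Pi_RV. \tag{11}$$

We estimate $F$ by duality. Lemma 4 gives a solution $Y$ of $\Pi\mathcal K(\bar\lambda)Y=F$. Off the range of $\Pi_R$ it satisfies $Y=-h(\mathcal K^0)^{-1}\Pi PY$, and there $h|\mathcal K^0|^{-1}\le C(h+R^{-2})n^{-2}$. By (6),

$$\|Y\|_{2,0}\le Ce^{aR}\gamma^{-2}\|F\|+C(h+R^{-2})\|Y\|_{2,0}.$$

The left side is finite because $Y=\Pi Y$. For large $R$ we conclude that $\|Y\|_{2,0}\le C\gamma^{-2}\|F\|$. Therefore

$$\|\mathcal K(\bar\lambda)Y-F\|=h\|(1-\Pi)PY\|\le Ce^{-a/\varepsilon}\gamma^{-2}\|F\|.$$

Pair with $V$, and use $\langle V,\mathcal K(\bar\lambda)Y\rangle=\langle f,Y\rangle$ and $\langle V,F\rangle=\|F\|^2$. This gives

$$\|F\|\le C\gamma^{-2}\big(\|f\|+e^{-a/\varepsilon}\|V\|\big).$$

With (10) and (11), we get $\|V\|_*\le C\gamma^{-3}(\|f\|+e^{-a/\varepsilon}\|V\|)$. The last term is absorbed because $\gamma\ge\gamma_0$. ∎

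### The Cauchy problem

Put $L=g^{-1}\mathcal E'(z_*)$. It is the sum of $\Box+1$ and a first-order operator whose coefficients are $O(h)$ in $W^{2,\infty}$.

**Lemma 6.** *For $1\le T\le1/\gamma_0$,*

$$\sup_{[0,T]}\|\mathbf v\|_{\mathcal H}\le CT^{10}\Big(\|\mathbf v(0)\|_{\mathcal H}+\sup_{[0,T]}\|Lv\|_{H^2}\Big).$$

*Proof.* For $v\in C_c^\infty(\mathbb R^3)$ define

$$V(\tau,y)=\sum_{j\in\mathbb Z}(-1)^j\big(e^{-i\lambda t}e^{-\omega Jt}v\big)\Big(\frac{\tau+j\pi}\nu,\frac y\varepsilon\Big).$$

This function has odd harmonics. The coefficients of $\mathcal K$ are π-periodic, so $\mathcal K(\lambda)V$ is the same transform of $\mathcal E'(z_*)v$. Square the estimate of Proposition 5 and integrate over $|\alpha|\le\nu$. Parseval's identity gives

$$\|e^{-\gamma t}(v,\partial v)\|_{L^2(\mathbb R^3)}\le C\gamma^{-3}\|e^{-\gamma t}Lv\|_{L^2(\mathbb R^3)},\qquad \gamma_0\le\gamma\le1. \tag{12}$$

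By cutoff and mollification, (12) holds whenever both sides are finite.

Let $v$ vanish for $t\le0$ and solve $Lv=f$, where $f\in L^2$ is supported in $0\le t\le T$. The energy inequality bounds the growth of $v$ by $e^{Cht}$. So the left side of (12) is finite for $\gamma=1$.

Suppose it is finite for some $\gamma\in[\gamma_0,1]$. Apply (12) to $\chi v$, where $\chi=(e^{-bt}+r)^{-1}$, $r>0$ and $b=c\gamma_0^3$. Since $|\chi'|+|\chi''|\le Cb\chi$, the commutator terms are absorbed when $c$ is small. Letting $r\to0$ shows finiteness at $\gamma-b$. After finitely many steps we reach $\gamma=1/T$, and (12) gives

$$\|(v,\partial v)\|_{L^2([0,T]\times\mathbb R^2)}\le CT^3\|f\|_{L^2}.$$

The commutators $[\partial_j,L]$ are of first order. Applying the last estimate successively to $v$, $\nabla v$ and $\nabla^2v$, we find

$$\|\mathbf v\|_{L^2(0,T;\mathcal H)}\le CT^9\|f\|_{L^2(0,T;H^2)} .$$

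The energy inequality $\frac d{dt}\|\mathbf v\|_{\mathcal H}^2\le C\|\mathbf v\|^2_{\mathcal H}+\|f\|_{H^2}^2$ turns this into the stated supremum bound. For nonzero data, use the energy inequality on $[0,1]$ and multiply $v$ by a time cutoff. ∎

*Proof of Theorem 1.* Write $z=z_*+v$. By Proposition 3, $\|\mathcal E_1(z_*)(t)\|_{H^2}\le Ce^{-a/\varepsilon}$ for all $t$. Also

$$\mathcal E_1'(z_*)v=Lv-g^{-1}(g'v)\,\mathcal E_1(z_*).$$

Expand $\mathcal E_1(z_*+v)=0$ by Taylor's formula in the algebra $H^2$. While $\|\mathbf v\|_{\mathcal H}$ is small, this gives

$$\|Lv\|_{H^2}\le C\big(e^{-a/\varepsilon}+\|\mathbf v\|_{\mathcal H}^2\big).$$

By Lemma 6, the quantity $m(t)=\sup_{[0,t]}\|\mathbf v\|_{\mathcal H}$ satisfies

$$m(t)\le C_1(1+t)^{10}\big(\eta+m(t)^2\big),\qquad 0\le t\le1/\gamma_0 .$$

By continuity, $m(t)\le2C_1(1+t)^{10}\eta$ as long as $4C_1^2(1+t)^{20}\eta<1$. This covers $t\le c\eta^{-1/20}$, which is less than $1/\gamma_0$. On that interval $m=O(\eta^{1/2})$ is small, so the solution continues. Negative times follow from the symmetry $z(t)\mapsto\bar z(-t)$, which fixes $z_*$. ∎

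## IV. Moving breathers

Fix a velocity $v_0\in(-1,1)$, and write

$$z^{v_0}(t,x)=z(t',x'),\qquad t'=\frac{t-v_0x_1}{\sqrt{1-v_0^2}},\quad x_1'=\frac{x_1-v_0t}{\sqrt{1-v_0^2}},\quad x_2'=x_2 .$$

A slice $t=\mathrm{const}$ contains arbitrarily large values of $t'$. Theorem 1 therefore cannot be boosted directly, and we first localize the data. Put $R_\varepsilon=e^{a/(40\varepsilon)}$.

**Theorem 2.** *Let $|\beta|<1$ and $|v_0|<1$, and let ε be sufficiently small. There are smooth data, supported in $|x|\le R_\varepsilon$, that lie within $e^{-4a/(5\varepsilon)}$ of $\mathbf z_*(0)$ in $\mathcal H$. For all such data, $z^{v_0}$ is a smooth finite-energy solution of (1) for $|t|\le R_\varepsilon$, and*

$$\sup_{|t|\le R_\varepsilon}\|z^{v_0}(t)-z_*^{v_0}(t)\|_{C^1(\mathbb R^2)}\le Ce^{-2a/(5\varepsilon)} .$$

Thus the breather keeps both its shape and the velocity $v_0$ for an exponentially long time. The loss of speed seen in the simulations of [1] does not occur for these solutions.

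*Proof.* Let $\theta(R)$ be the $H^6$ norm of $Z$ over $|y|>R$. We claim that

$$\theta(R)\le CR^{-41}+Ce^{-a/\varepsilon},\qquad R\ge1. \tag{13}$$

Define $\tilde{\mathcal G}$ like $\mathcal G_h$, but with a smooth cutoff equal to 1 for $|\varepsilon\xi|\le1$ and to 0 for $|\varepsilon\xi|\ge2$. The harmonics $|n|\ge3$ are still nonresonant there, because $1+2^2<3^2$. Every ξ-derivative of the symbol is $O\big((n^2+|\xi|^2)^{-1}\big)$, uniformly in ε.

Hence $\tilde{\mathcal G}$ maps $H^4$ to $H^6$ boundedly. Between the regions $|y|\le3R/2$ and $|y|>2R$, its norm is $O(R^{-k})$ for every $k$. Moreover,

$$Z=-\tilde{\mathcal G}N(Z)+O(e^{-a/\varepsilon})\quad\text{in }H^6 .$$

The nonlinearity $N$ is local and vanishes to third order. Splitting it by a smooth cutoff between $R$ and $3R/2$ gives

$$\theta(2R)\le C\theta(R)^3+CR^{-41}+Ce^{-a/\varepsilon}.$$

Since $Z=Z_1^0+O(h)$, we have $C\theta(R)^2\le2^{-42}$ for $R$ beyond a fixed constant. Dyadic iteration proves (13).

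Cut off $\mathbf z_*(0)$ smoothly between $|x|=R_\varepsilon/2$ and $|x|=R_\varepsilon$. By (13), the error in $\mathcal H$ is $O(e^{-a/\varepsilon})$. So data of the required kind exist.

For any such data, Theorem 1 gives a smooth solution for $|t'|\le T=c\,e^{a/(25\varepsilon)}$. It lies within $Ce^{-2a/(5\varepsilon)}$ of $z_*$, together with its first derivatives. By finite speed of propagation it vanishes for $|x'|>R_\varepsilon+|t'|$. We extend it by zero to that whole exterior region, where $z_*$ and its first derivatives are $O(e^{-a/\varepsilon})$ by (13).

Now suppose that $|t|\le R_\varepsilon$ and $|x'|\le R_\varepsilon+|t'|$. Then $|t'|\le|t|+|v_0||x'|$, and so

$$|t'|\le\frac{2R_\varepsilon}{1-|v_0|}<T .$$

The slab $|t|\le R_\varepsilon$ therefore lies in the domain of the solution, and the support of the solution in this slab is bounded. The Lorentz invariance of (1) completes the proof. ∎

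## V. Conclusion

The (2+1)-dimensional O(3) σ-model has stationary and moving breathers whose lifetime is exponentially long in the inverse amplitude. They exist for every $|\beta|<1$ and every velocity below that of light. Their stability rests on the positivity of Θ and on the local smoothing estimate (8).

The results have definite limits. They concern small amplitudes and do not cover the particular order-one configurations simulated in [1]. The admissible size of a perturbation decreases as a power of the observation time, and the exponents in (5) are not claimed to be optimal. Perturbations of moving breathers are prescribed in the rest frame. No exactly periodic finite-energy solution is asserted.

## References

1. F. Sh. Shokirov, *Stationary and moving breathers in (2+1)-dimensional O(3) nonlinear σ-model*, arXiv:1605.01000.
2. A. A. Minzoni, N. F. Smyth, A. L. Worthy, Physica D **189** (2004) 167.
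3. H. Segur, M. D. Kruskal, Phys. Rev. Lett. **58** (1987) 747.
4. B. Piette, W. J. Zakrzewski, Nonlinearity **11** (1998) 1103.
5. G. Fodor, P. Forgács, Z. Horváth, Á. Lukács, *Small amplitude quasi-breathers and oscillons*, arXiv:0802.3525.
6. G. Fodor, P. Forgács, Z. Horváth, M. Mezei, Phys. Lett. B **674** (2009) 319.
7. M. D. Groves, G. Schneider, Commun. Math. Phys. **278** (2008) 567.
8. N. Lu, *Small generalized breathers with exponentially small tails for Klein–Gordon equations*, arXiv:1307.6387.
9. O. M. L. Gomide, M. Guardia, T. M. Seara, C. Zeng, *On small breathers of nonlinear Klein–Gordon equations via exponentially small homoclinic splitting*, arXiv:2107.14566.
10. D. Bambusi, Nonlinearity **9** (1996) 433.
11. D. E. Pelinovsky, T. Penati, S. Paleari, arXiv:1905.11647.
12. N. G. Vakhitov, A. A. Kolokolov, Radiophys. Quantum Electron. **16** (1973) 783.
13. M. Grillakis, J. Shatah, W. Strauss, J. Funct. Anal. **74** (1987) 160.
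14. N. Boussaïd, A. Comech, J. Funct. Anal. **277** (2019) 108289.
15. L. Hörmander, *The Analysis of Linear Partial Differential Operators II*, Springer, 1983.
16. R. Chen, J. Wang, *Uniqueness and nondegeneracy of positive solutions for a quadratic Schrödinger system*, arXiv:2612.05010.
17. M. I. Weinstein, Commun. Math. Phys. **87** (1983) 567.

## Appendix

### Proof of Lemma 1

Write $\|f\|_j^2=\int|\nabla f|^2+m_jf^2$. Over real pairs, minimize

$$\mathcal W(f_1,f_2)=\frac{\|f_1\|_1^2\,\|f_2\|_2^2}{2\int f_1^2f_2^2}.$$

Symmetric rearrangement and the compact embedding $H^1_{\rm rad}\subset L^4$ give a nonnegative, radial, nonincreasing minimizer. After multiplication of each component by a constant, it solves (3). Then

$$\|A\|_1^2=\|B\|_2^2=\min\mathcal W=2I .$$

Smoothness, positivity and exponential decay follow from elliptic regularity and the maximum principle.

(i) Put $\phi(b)=\|e^{b\min(|\xi|,\ell)}\langle\xi\rangle^2(\hat A,\hat B)\|_{L^2}$. The algebra property and (3) give $\phi'\le C\phi^3$, with $C$ independent of $b$ and $\ell$. So φ is bounded on a fixed interval $[0,a_0]$, and we may let $\ell\to\infty$. In particular, $A$ and $B$ are analytic, and hence strictly decreasing.

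(ii) On imaginary perturbations, half the Hessian is

$$\operatorname{diag}(-\Delta+m_1-2B^2,\ -\Delta+m_2-2A^2).$$

Its entries have the positive ground states $A$ and $B$. It is therefore nonnegative, with kernel spanned by $(iA,0)$ and $(0,iB)$.

On real perturbations $(Ap,Bq)$, half the Hessian is an operator $L_+$ with quadratic form

$$\int A^2|\nabla p|^2+B^2|\nabla q|^2-8\varrho\,pq,\qquad \varrho=A^2B^2. \tag{14}$$

The function $\|f_1\|_1^2+\|f_2\|_2^2-4\big(I\int f_1^2f_2^2\big)^{1/2}$ is nonnegative and vanishes at $(A,B)$. Its second variation shows that (14) is nonnegative when $\int\varrho(p+q)=0$. Since (14) is negative at $p=q=1$, there is exactly one negative eigenvalue.

In the first angular sector, $L_+$ is a cooperative system with the nonnegative zero mode $(-A',-B')$. By the Perron–Frobenius theorem, this mode is its simple ground state. The higher sectors are then strictly positive.

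For the radial sector we use a rearrangement of derivatives, a device that also appears in [16]. Let $(Ap,Bq)$ be a radial element of the kernel. Testing with $(A,0)$ and $(0,B)$ gives $\int\varrho p=\int\varrho q=0$, and hence

$$rA^2p'=4\int_r^\infty\varrho\,q\,r'\,dr' .$$

As $Bq$ is bounded and $A$ decreases, $p'$ decays exponentially. The same is true of $q'$.

Define bounded functions $\tilde p,\tilde q$ by $\tilde p'=|p'|$, $\tilde q'=|q'|$ and $\int\varrho\tilde p=\int\varrho\tilde q=0$. The identity

$$\int\varrho\,pq=\frac1{2I}\iint\varrho(y)\varrho(y')\big(p(y)-p(y')\big)\big(q(y)-q(y')\big)\,dy\,dy'$$

shows that this replacement does not increase (14). So $(\tilde p,\tilde q)$ minimizes (14) under the constraint, and $L_+(A\tilde p,B\tilde q)$ is a multiple of $(AB^2,A^2B)$. Testing with $(A,B)$ shows that the multiple is zero.

Scaling in (3) gives $L_+(1+y\cdot\nabla)(A,B)=-2(m_1A,m_2B)$. Therefore

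$$m_1\int A^2\tilde p+m_2\int B^2\tilde q=0 .$$

If $\tilde p\not\equiv0$, it is nondecreasing and changes sign at some radius $r_0$. Then

$$\int A^2\tilde p=\int\varrho\,\tilde p\,\big(B^{-2}-B(r_0)^{-2}\big)>0 .$$

The same argument applies to $\tilde q$. Hence $\tilde p=\tilde q=0$, and so $p=q=0$. ∎

### Proof of Lemma 2

Put $K_A=\int|\nabla A|^2$ and $K_B=\int|\nabla B|^2$. The identities $\|A\|_1^2=\|B\|_2^2=2I$ and the Pohozaev identity $m_1M_A+m_2M_B=2I$ give

$$K_A+K_B=2I,\qquad m_1M_A=K_B,\qquad m_2M_B=K_A. \tag{15}$$

Introduce the integrals

$$X=\int A^2|\nabla A|^2+B^2|\nabla B|^2,\qquad Y=\int B^2|\nabla A|^2+A^2|\nabla B|^2,$$

$$U=\int AB\,\nabla A\cdot\nabla B,\qquad G=\int A^2B^2(A^2+B^2),\qquad F=\int m_1A^4+m_2B^4 .$$

Both functions decrease, so $U\ge0$. In this notation (4) reads

$$\Theta=X+\tfrac12Y+3U+2I-\tfrac32G-\tfrac14(m_1K_B+m_2K_A).$$

Testing (3) with $(A^3,B^3)$ gives $3X+F=2G$. Testing it with $(AB^2,A^2B)$ gives $Y+4U+2I=2G$. Eliminating $X$ and $Y$, and using $m_1+m_2=2$, we find

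$$4\Theta=\tfrac23G-\tfrac43F+4U+K_AK_B\Sigma,\qquad \Sigma=\frac{m_1}{K_B}+\frac{m_2}{K_A}. \tag{16}$$

The Cauchy–Schwarz inequality gives $I^2\le M_B\int A^4B^2$ and $I^2\le M_A\int A^2B^4$. Together with (15), it yields

$$G\ge I^2\Sigma,\qquad \Sigma\ge\frac{(\sqrt{m_1}+\sqrt{m_2})^2}{2I}\ge\frac1I .$$

To bound $F$, we use the sharp inequality

$$\int f^4\le C_*\int|\nabla f|^2\int f^2,\qquad C_*=\frac2{\|Q\|_{L^2}^2},$$

in which equality holds for the dilates of $Q$ [17]. By (15), $F\le2C_*K_AK_B$. Evaluate $\mathcal W(f,f)$ on the dilate for which $\int|\nabla f|^2=\sqrt{m_1m_2}\int f^2$. This gives

$$2I=\min\mathcal W\le\frac{(\sqrt{m_1}+\sqrt{m_2})^2}{2C_*}.$$

Hence $2C_*\le\Sigma$, and so $F\le K_AK_B\Sigma$. Insert these bounds in (16) and use $K_AK_B\le I^2$:

$$4\Theta\ge\Sigma\big(\tfrac23I^2-\tfrac13K_AK_B\big)\ge\tfrac13\Sigma I^2\ge\tfrac13I .$$

Finally,

$$I^2\le\int A^4\int B^4\le C_*^2K_AK_BM_AM_B\le C_*^2I^2M_AM_B ,$$

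which proves $4M_AM_B\ge\|Q\|_{L^2}^4$. Equality requires that $A$ and $B$ be proportional and that $K_A=K_B$. Then $A=B$, and (3) forces $\beta=0$. ∎
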